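\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\kk}{\Bbbk}
\newcommand{\U}{\mathbf U}
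\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Uio}{\mathbf U^{\imath 0}}
\newcommand{\Ud}{\dot{\mathbf U}}
\newcommand{\Udi}{\dot{\mathbf U}^\imath}
\newcommand{\up}{\Upsilon}
\newcommand{\va}{\varsigma}
\newcommand{\bu}{\bullet}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lr}[1]{{}_{#1}r}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\allowdisplaybreaks

\begin{document}

\title{Quantum supersymmetric pairs over $\Z[q,q^{-1}]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B37, 17B10}
\keywords{Quantum supergroups, quantum symmetric pairs, integral forms, quasi $K$-matrix}

\begin{abstract}
Shen and Wang obtained a basis theorem, a quantum Iwasawa decomposition and a quasi $K$-matrix for quantum supersymmetric pairs of basic types over $\C(q)$. We prove all three over $\Z[q,q^{-1}]$, with the parameters and their inverses adjoined. They therefore survive every specialization, including roots of unity and positive characteristic. The Dynkin diagram is arbitrary, black nodes may be odd, and no prime is inverted. Our only hypothesis is the necessary one that the basis theorem holds for generic $q$. As an application we construct $\imath$canonical bases on based modules.
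\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
A quantum symmetric pair $(\U,\Ui)$ consists of a quantum group and a coideal subalgebra attached to a Satake diagram \cite{Let99,Ko14}. Much of the theory rests on the fact that these objects have models over $\A=\Z[q,q^{-1}]$. In finite type, Bao and Wang proved that the quasi $K$-matrix has coefficients in Lusztig's integral form, first by a case analysis in real rank one \cite{BW18} and then by means of $\imath$divided powers \cite{BW21}. This led to $\imath$canonical bases, to an integral form of the modified $\imath$quantum group, and to an integral Iwasawa decomposition; see \cite[\S3]{SoZ26} for the last of these. Chung \cite{Ch21} carried $\imath$canonical bases over to quantum covering groups, which have no isotropic roots.

Quantum supersymmetric pairs for basic Lie superalgebras were developed by Shen and Wang \cite{SW25}, after the quasi-split case \cite{KY20} and type AIII \cite{Sh25}; see also \cite{AMS24}. For super Satake diagrams with even black nodes, apart from two excluded configurations, they proved a basis theorem and a quantum Iwasawa decomposition \cite[Theorem B]{SW25} and constructed the quasi $K$-matrix \cite[Theorem C]{SW25}. Later work has produced Serre presentations \cite{CRZ26,CS26} and relative braid group symmetries in type sAIII \cite{ShZ26}. These results are obtained over a field, with $q$ generic. To our knowledge no integral version of the two theorems has appeared in the presence of isotropic roots.

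\subsection{Goal}
Our goal is to prove both theorems over $\A$. The method of \cite{BW21} uses that Lusztig's form is generated by divided powers of \emph{simple} root vectors. This fails for quantum supergroups. Already for $\gl(2|1)$ the quasi $K$-matrix does not lie in the subalgebra generated by the simple divided powers (Example~\ref{ex:gl21}). One has to use divided powers of all root vectors, and to lift all of them to $\Ui$.

\subsection{Main results}
Let $\U$ be the quantum supergroup attached to any Dynkin diagram $I$ of a basic Lie superalgebra, over a field $\kk\supset\Q(q)$. A Satake datum consists of a partition $I=I_\circ\cup I_\bu$ and a compatible involution $\theta$ of the weight lattice $X$ (Definition~\ref{def:satake}). Every super Satake diagram of \cite{SW25} gives one, and we also allow odd roots in $I_\bu$. The $\imath$quantum supergroup $\Ui$ is generated by the black subalgebra $\U_\bu$, a Cartan part $\Uio$, and
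\[
B_i=F_i+\vartheta(F_i)=F_i+\va_iE_{-\theta\alpha_i}K_i^{-1}\qquad(i\in I_\circ).
\]
Here $\va_i\in\kk^\times$, and $\vartheta$ is an automorphism of $\U$ quantizing $\theta$. As in the introduction of \cite{SW25}, the additional parameters $\kappa_i$ are zero.

We call $\Ui$ \emph{flat} if it satisfies the basis theorem over $\kk$ (Definition~\ref{def:flat}). By \cite[Theorem B]{SW25} this holds for the diagrams and parameters considered there. Let $R\subset\kk$ be \emph{any} subring containing $q^{\pm1}$ and all $\va_i^{\pm1}$. If $\va_i\in\pm q^\Z$, one may take $R=\A$.

Let $\U^\pm_R$ be spanned over $R$ by the PBW monomials in divided powers of root vectors, and let $\Ud_R$ be the corresponding modified form. The modified $\imath$quantum supergroup $\Udi$ has idempotents $1_\zeta$ indexed by $X_\imath=X/(1-\theta)X$, and $\Udi_R$ consists of its elements that preserve $\Ud_R$. Write $\U^+_{\bu,R}$ and $V_R^+$ for the spans of the PBW monomials in the black and in the non-black roots.

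\begin{maintheorem}[Theorem~\ref{thm:basis}]\label{th:A}
Suppose that $\Ui$ is flat.
\begin{enumerate}
\item For each PBW monomial $y\in\U_R^-$ and each $\zeta\in X_\imath$ there is an element $B_{y,\zeta}\in\Udi_R1_\zeta$ with leading term $y$. The products $B_{y,\zeta}\,x$, where $x$ runs over the PBW basis of $\U^+_{\bu,R}$, form an $R$-basis of $\Udi_R$.
\item Multiplication is an isomorphism of $R$-modules
\[
\bigoplus_{\lambda\in X}V_R^+1_\lambda\otimes_R1_{\bar\lambda}\Udi_R\;\cong\;\Ud_R .
\]
\end{enumerate}
\end{maintheorem}

For $R=\kk$ this is the modified version of \cite[Theorem B]{SW25}. The hypothesis is necessary (Remark~\ref{rem:necessary}), so the basis theorem holds integrally exactly when it holds generically. Passing to modified algebras is unavoidable, since already for $\mathfrak{sl}_2$ the $\imath$divided powers depend on the parity of the weight.

\begin{maintheorem}[Proposition~\ref{prop:exist}, Theorem~\ref{thm:integral}, Proposition~\ref{prop:unique}]\label{th:B}
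Suppose that $\Ui$ is flat. Then the quasi $K$-matrix $\up=\sum_\mu\up_\mu$, characterized by $b\up=\up\,\vartheta^{-1}(b)$ for $b\in\Ui$, exists, and
\[
\up_\mu\in\U_R^+\qquad\text{for all }\mu .
\]
The same is true of $\up^{-1}$. Over every commutative $R$-algebra, the specialization of $\up$ is still the unique normalized even solution of the intertwining relation.
\end{maintheorem}

In the setting of \cite{SW25}, $\up$ is the element of \cite[Theorem C]{SW25}. Theorem~\ref{th:B} yields $\imath$canonical bases on based modules for bar-compatible parameters (Corollary~\ref{cor:canonical}). For Lie algebras we obtain a new proof of the integrality theorem of Bao and Wang.

The two theorems are proved together, by induction on the number of white simple roots in a weight. Integrality of $\up$ below degree $h$ gives integral lifts to $\Ui$ of all PBW monomials below degree $h$. The intertwining relation for these lifts shows that the degree $h$ part of $\up$ commutes, modulo the integral form, with those monomials. We then show that such an element is a multiple of a single root vector, and dispose of it in rank two.

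Several ingredients come from earlier work. The idea of comparing $\Ud$ with a tensor product through the quasi $K$-matrix is due to Bao and Wang \cite[\S6]{BW18}. The formulation of $\up$ by an automorphism is that of Appel and Vlaar \cite{AV22}, and its construction over $\kk$ follows the recursion of Balagovi\'c and Kolb \cite{BK19}; compare \cite{KY20}. Divided power forms of quantum supergroups have recently been studied in \cite{AnV26,DL26}. We claim no priority for them, but we give proofs, because the normalization of the odd root vectors matters here. We do not classify the flat Satake data, and we do not address the Schur duality of \cite{SW25}.

\subsection{Organization}
Section~\ref{sec:forms} sets up the integral form of $\U$. In Section~\ref{sec:pairs} we define $\Ui$ and construct $\up$ over $\kk$. Section~\ref{sec:lifts} produces integral lifts, and Section~\ref{sec:integrality} proves that $\up$ is integral. The basis theorem, the Iwasawa decomposition and the applications are in Section~\ref{sec:bases}.

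\section{Integral forms of quantum supergroups}\label{sec:forms}

In this section we normalize the root vectors and show that the resulting integral form is preserved by even and odd reflections. We write $a\doteq b$ if $a\in\pm q^\Z b$. We also put $[n]=\frac{q^n-q^{-n}}{q-q^{-1}}$ and $(n)_t=\frac{1-t^n}{1-t}$, with factorials $(n)_t!$ and binomial coefficients $\binom nk_t$.

\subsection{Root data}
Let $\g$ be a basic Lie superalgebra. We use $\gl(m|n)$ in type A, take $\alpha$ rational in $D(2|1;\alpha)$, and allow simple Lie algebras. Let $\Phi$ be the set of roots with the doubles of odd roots removed. Let $Q=\Z\Phi$, with parity function $p$. We fix a lattice $X\supset Q$, carrying a non-degenerate rational extension of an invariant form, such that for all $\beta\in\Phi$
\begin{equation}\label{eq:lattice}
(X,\beta)=d_\beta\Z,\qquad
d_\beta=\begin{cases}
\frac12|(\beta,\beta)|\in\Z&\beta\text{ even},\\
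1&\beta\text{ isotropic},\\
|(\beta,\beta)|=2&\beta\text{ odd and non-isotropic}.
\end{cases}
\end{equation}
In the usual coordinates, the following choices work.
\begin{itemize}
\item For $\gl(m|n)$ and $\osp(2m|2n)$, let $X$ have basis $\epsilon_a,\delta_b$, with $(\epsilon_a,\epsilon_a)=-(\delta_b,\delta_b)=1$.
\item For $\osp(2m+1|2n)$, let $X=Q+\Z\cdot\frac12\sum_a\epsilon_a$, with $(\epsilon_a,\epsilon_a)=-(\delta_b,\delta_b)=2$.
\item For $D(2|1;\alpha)$, $F(3|1)$ and $G(3)$, let $X=Q$, with the form scaled so that $(Q,Q)=\Z$.
\item For a Lie algebra, take the weight lattice, with short roots of square length $2$.
\end{itemize}
Put
\[
\chi(\mu,\nu)=(-1)^{p(\mu)p(\nu)}q^{(\mu,\nu)},\qquad t_\beta=\chi(\beta,\beta),\qquad c_\beta=q^{d_\beta}-q^{-d_\beta}.
\]

Let $\Pi=\{\alpha_i\}_{i\in I}$ be a simple system. We abbreviate the subscript $\alpha_i$ to $i$, and set $m_{ij}=\max\{m\mid\alpha_j+m\alpha_i\in\Phi\}$ for $i\neq j$. Two non-orthogonal simple roots span a subsystem of type $A_2$, $B_2$, $G_2$, $\mathfrak{sl}(2|1)$, $\osp(1|4)$ or $\osp(3|2)$. If $\alpha_i$ is isotropic and $(\alpha_i,\alpha_j)\ne0$, this list shows that $m_{ij}=1$ and
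\begin{equation}\label{eq:dd}
\{d_j,\;d_{\alpha_i+\alpha_j}\}=\{1,\;|(\alpha_i,\alpha_j)|\}.
\end{equation}

The reflection of $\Pi$ in $\alpha_i$ is the simple system $\Pi'$ with $\alpha_i'=-\alpha_i$ and $\alpha_j'=\alpha_j+m_{ij}\alpha_i$. We say that this step \emph{crosses} $\alpha_i$. A sequence of reflections starting at $\Pi$ is a \emph{reduced path} if it crosses only $\Pi$-positive roots, and a \emph{full path} if it also ends at $-\Pi$. A full path lists the positive roots in a convex order $\beta_1,\dots,\beta_\ell$. Every reduced path extends to a full one, and any simple root can be made first, or last.

\subsection{Quantum supergroups}
The quantum supergroup $\U=\U(\Pi)$ is the $\kk$-superalgebra generated by $E_i,F_i$ $(i\in I)$ and $K_\mu$ $(\mu\in Q)$, subject to $K_0=1$, $K_\mu K_\nu=K_{\mu+\nu}$,
\[
K_\mu E_i=q^{(\mu,\alpha_i)}E_iK_\mu,\quad K_\mu F_i=q^{-(\mu,\alpha_i)}F_iK_\mu,\quad
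[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{c_i},
\]
and the Serre relations of \cite{Ya94}. Here $[\,,]$ is the supercommutator. The algebra $\U=\U^-\U^0\U^+$ is $Q$-graded, and it is a Hopf superalgebra with
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\quad\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i,\quad\Delta(K_\mu)=K_\mu\otimes K_\mu .
\]
It has an automorphism $\omega$ and an anti-automorphism $\sigma$, both inverting the $K_\mu$, with
\[
\omega(E_i)=F_i,\quad\omega(F_i)=(-1)^{p(i)}E_i,\qquad\sigma(E_i)=E_i,\quad\sigma(F_i)=(-1)^{p(i)}F_i .
\]
A \emph{rescaling} is an automorphism $E_i\mapsto a_iE_i$, $F_i\mapsto a_i^{-1}F_i$, $K_\mu\mapsto K_\mu$.

For $x\in\U^+_\mu$ and $y\in\U^+_\nu$ put $[x,y]_\chi=xy-\chi(\mu,\nu)yx$, so that $\ad(E_i)=[E_i,\cdot\,]_\chi$. Define $r_i$ and $\lr i$ on $\U^+$ by $r_i(E_j)=\lr i(E_j)=\delta_{ij}/c_i$ and
\[
r_i(xy)=x\,r_i(y)+\chi(\alpha_i,\nu)r_i(x)y,\qquad \lr i(xy)=\lr i(x)y+\chi(\alpha_i,\mu)x\,\lr i(y).
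\]
Then
\begin{equation}\label{eq:xF}
[x,F_i]=r_i(x)K_i-(-1)^{p(i)(p(\mu)+1)}K_i^{-1}\,\lr i(x).
\end{equation}
By \cite{Ya94}, $\U^+$ has a non-degenerate symmetric form with $\langle1,1\rangle=1$, for which $r_i$ and $\lr i$ are adjoint to right and left multiplication by $E_i$. In particular $r_i$ commutes with $\lr k$. An element of nonzero weight vanishes if it is killed by all $r_i$, or by all $\lr i$. The form is $\sigma$-invariant. Moreover $\Delta(x)=\sum x_{(1)}K_{\operatorname{wt}x_{(2)}}\otimes x_{(2)}$, where $x\mapsto\sum x_{(1)}\otimes x_{(2)}$ is adjoint to multiplication.

\subsection{Root vectors}
Put $\rho_\beta=1+t_\beta$ if $\beta$ is odd and non-isotropic, and $\rho_\beta=1$ otherwise. Thus $c_\beta\doteq\rho_\beta(1-t_\beta)$ for non-isotropic $\beta$.

Let $\Pi'$ be the reflection of $\Pi$ in $\alpha_i$, and write $m=m_{ij}$. By \cite[\S6]{H10} (see also \cite{Ya99}) there is an isomorphism $T_i\colon\U(\Pi')\to\U(\Pi)$, defined over $\Q(q)$ and fixing weights and the $K_\mu$, with
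\[
T_i(E_i')\doteq F_iK_i,\qquad T_i(E_j')\doteq n_{ij}^{-1}\ad(E_i)^m(E_j),\qquad T_i(F_k')\doteq\omega T_i(E_k')\quad(k\in I),
\]
provided that
\[
n_{ij}^2\doteq\frac{c_{\alpha'_j}}{c_i^mc_j}\,(m)_{t_i}!\prod_{s=0}^{m-1}\bigl(1-t_i^sq^{2(\alpha_i,\alpha_j)}\bigr).
\]
This equation has a solution in $\A$. If $\alpha_i$ is not isotropic, then $q^{2(\alpha_i,\alpha_j)}=t_i^{-m}$, and $m$ is even when $\alpha_i$ is odd; we take $n_{ij}=(m)_{t_i}!/\rho_i^{\fl{m/2}}$. If $\alpha_i$ is isotropic and $m=1$, we take $n_{ij}=[d_{\alpha_i+\alpha_j}]$, using \eqref{eq:dd}. If $m=0$, we take $n_{ij}=1$.

A full path gives root vectors $E_{\beta_k}=T_{i_1}\cdots T_{i_{k-1}}(E_{i_k})\in\U^+$, and we put $F_\beta=\omega(E_\beta)$. We use the following known facts.
\begin{enumerate}
\item[(P1)] The monomials $E_{\beta_\ell}^{a_\ell}\cdots E_{\beta_1}^{a_1}$, with $a_k\le1$ for isotropic $\beta_k$, form an orthogonal basis of $\U^+$. Their norms are $\prod_k(a_k)_{t_{\beta_k}}!\,\langle E_{\beta_k},E_{\beta_k}\rangle^{a_k}$. See \cite[\S4]{HY10} and \cite[\S4]{AY15}.
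\item[(P2)] For $k<l$, $[E_{\beta_k},E_{\beta_l}]_\chi$ is a combination of monomials in the root vectors strictly between them \cite[\S4]{HY10}.
\item[(P3)] Two reduced paths with the same ends are related by rank two moves \cite{HY08}, and the corresponding composites of the $T_i$ differ by a rescaling. Up to a rescaling, $T_i^{-1}$ is $\sigma T_i\sigma$ for the reverse step \cite[\S6]{H10}.
\end{enumerate}

\begin{lemma}\label{lem:units}
The composites of the $T_i$ along two reduced paths with the same ends differ by a rescaling with all $a_i\doteq1$. Every root vector of weight $\alpha_j$ is $\doteq E_j$. For every root vector, $\langle E_\beta,E_\beta\rangle\doteq c_\beta^{-1}$.
\end{lemma}

\begin{proof}
Any composite $T$ of the $T_i^{\pm1}$ satisfies $T\omega(u)\doteq\omega T(u)$ on weight vectors. So $T(E_k')=aE_j$ implies $T(F_k')\doteq aF_j$. The relation for $[E_k',F_k']$ then gives $a^2\doteq1$. As $a\in\Q(q)$, we get $a\doteq1$, which proves the first two claims. We also get $[E_\beta,F_\beta]\doteq(K_\beta-K_\beta^{-1})/c_\beta$. By \eqref{eq:xF} the coefficient of $K_\beta^{-1}$ on the left is $\pm\langle E_\beta,E_\beta\rangle$.
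\end{proof}

\subsection{Divided powers}
Define
\[
E_\beta^{(n)}=\frac{\rho_\beta^{\fl{n/2}}}{(n)_{t_\beta}!}\,E_\beta^n,\qquad F_\beta^{(n)}=\omega(E_\beta^{(n)}),
\]
with $n\le1$ for isotropic $\beta$. For even $\beta$ these are Lusztig's divided powers up to units. For odd non-isotropic $\beta$ we have $E_\beta^{(2)}=E_\beta^2$, as in Kostant's form of $\osp(1|2)$. A \emph{PBW monomial} is a product $E_{\beta_\ell}^{(a_\ell)}\cdots E_{\beta_1}^{(a_1)}$, or its image under $\omega$. By (P1) and Lemma~\ref{lem:units}, the dual basis of $\U^+$ consists, up to units, of the ordered monomials in the elements
\begin{equation}\label{eq:dual}
\rho_\beta^{-\fl{n/2}}(c_\beta E_\beta)^n .
\end{equation}

Let $\Ud=\bigoplus_{\lambda\in X}\U1_\lambda$ be the modified algebra, in which $K_\mu1_\lambda=q^{(\mu,\lambda)}1_\lambda$. Fix a simple root $\alpha$, omit it from the notation, and put $z=q^{(\lambda,\alpha)}$. Induction on $n$ gives
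\begin{equation}\label{eq:EnF}
[E^{(n)},F]1_\lambda=\frac{z-t^{1-n}z^{-1}}{c(n)}E^{(n-1)}1_\lambda,\qquad
c(n)=\begin{cases}c&n\text{ odd},\\ c/\rho&n\text{ even}.\end{cases}
\end{equation}
Suppose $\alpha$ is not isotropic, and let $l=2(\lambda,\alpha)/(\alpha,\alpha)$. By \eqref{eq:lattice}, $l$ ranges over $\Z$ for even $\alpha$ and over $2\Z$ for odd $\alpha$, and $z^2=t^l$. As for $\mathfrak{sl}_2$ (cf.\ \cite[23.1.3]{Lus93}), iterating \eqref{eq:EnF} gives
\begin{equation}\label{eq:EaFb}
E^{(a)}F^{(b)}1_\lambda=\sum_{k\geq0}u_k\,\rho^{e_k}\binom{l+a-b}{k}_{\!t}F^{(b-k)}E^{(a-k)}1_\lambda ,
\end{equation}
where $u_k\doteq1$ and $e_k=\fl{\frac a2}+\fl{\frac b2}-\fl{\frac{a-k}2}-\fl{\frac{b-k}2}-k$. Applying $\omega$ gives the formula for the opposite order.

We have $e_k\ge0$ unless $a,b,k$ are all odd, in which case $e_k=-1$. Also $1+t$ divides $\binom nk_t$ when $n$ is even and $k$ is odd. So all coefficients in \eqref{eq:EaFb} lie in $\A$. For the same reason $\Lambda_i=\sum_n\A E_i^{(n)}$ is an algebra. Including the isotropic case, which follows from \eqref{eq:EnF}, we obtain
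\begin{equation}\label{eq:rankone}
\Lambda_i\,\omega(\Lambda_i)1_\lambda=\omega(\Lambda_i)\,\Lambda_i1_\lambda\qquad(i\in I,\ \lambda\in X).
\end{equation}

\subsection{The integral form}

\begin{lemma}\label{lem:ranktwo}
In a rank two subsystem, the PBW monomials of the two full paths have the same $\A$-span.
\end{lemma}

\begin{proof}
This is clear for orthogonal simple roots. In types $A_2,B_2,G_2$ both spans equal the algebra generated by the $E_i^{(n)}$ \cite{Lus90}.

In the other types, let $\alpha_1$ be isotropic, or the even simple root of $\osp(1|4)$. One convex order is $\alpha_1,\beta,\gamma,\alpha_2$, where $\beta=\alpha_1+\alpha_2$ and $\gamma=\alpha_1+2\alpha_2$; the root $\gamma$ is absent for $\mathfrak{sl}(2|1)$. By (P2), $E_\beta$ and $E_\gamma$ are multiples of $[E_1,E_2]_\chi$ and $[[E_1,E_2]_\chi,E_2]_\chi$. The root vectors of the other order are multiples of their images under $\sigma$. Comparing norms by Lemma~\ref{lem:units}, we see that $\sigma$ exchanges the two sets of root vectors up to units. So we must show that the span $L$ for the first order is $\sigma$-stable.

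Put $x_\nu=[d_\nu]E_\nu$ for each positive root $\nu$, and let $s=\chi(\alpha_1,\alpha_2)$ and $t=t_2$. Neighbours in the convex order $\chi$-commute. After adjusting by units, the values of $n_{12}$ and $n_{21}$ give
\[
[x_1,x_2]_\chi=[d_2]\,x_\beta,\qquad[x_\beta,x_2]_\chi=[2]\,x_\gamma ,
\]
where the second relation is used only when $\gamma$ is present. In that case $s^2=t^{-2}=q^{\pm4}$, and either $d_2=2$ and $t=-q^{\pm2}$, or $d_2=1$, $t_1=-1$ and $t=q^{\pm2}$. From these relations one finds
\begin{gather*}
[x_1,x_\gamma]_\chi=s(t_1-t)\frac{[d_2]}{[2]}\,x_\beta^2,\qquad
\sigma(x_\beta)=-s\,x_\beta+\frac{1-s^2}{[d_2]}\,x_2x_1,\\
\sigma(x_\gamma)=s^2t\,x_\gamma+\frac{1-s^2}{[2]}\Bigl(\frac{1-t^{-1}}{[d_2]}\,x_2^2x_1-st\,x_2x_\beta\Bigr).
\end{gather*}
Since $d_2$ divides $(\alpha_1,\alpha_2)$, all coefficients lie in $\A$. Straightening terminates, as one sees by giving $x_\beta$ degree $1$ and the other $x_\nu$ degree $2$. Hence the $\A$-span $S$ of the ordinary ordered monomials in the $x_\nu$ is a $\sigma$-stable algebra.

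Let $\mathfrak p$ be a height one prime of $\A$. If $\mathfrak p=(q\pm1)$, then all $[d_\nu]$ and all $(n)_{t_\nu}!/\rho_\nu^{\fl{n/2}}$ that occur are units of $\A_{\mathfrak p}$, so $L_{\mathfrak p}=S_{\mathfrak p}$. Otherwise $q-q^{-1}$ and all $\rho_\nu$ are units, and by \eqref{eq:dual} $S_{\mathfrak p}$ is the dual lattice of $L_{\mathfrak p}$. In both cases $L_{\mathfrak p}$ is $\sigma$-stable. Since $L$ is free over the factorial ring $\A$, so is $L=\bigcap_{\mathfrak p}L_{\mathfrak p}$.
\end{proof}

Let $\U_\A^\pm$ be the $\A$-span of the PBW monomials in $\U^\pm$, and put $\Ud_\A=\bigoplus_\lambda\U_\A^+\U_\A^-1_\lambda$. For a full path with $\beta_1=\alpha_i$, let $N_i$ be the $\A$-span of the PBW monomials in $\U^+$ with $a_1=0$. Then $\U^+_\A=N_i\Lambda_i$, and $\kk N_i=\ker r_i$ by (P1).

\begin{proposition}\label{prop:form}
\begin{enumerate}
\item $\U_\A^+$ does not depend on the path. It is a subalgebra, and $\sum x_{(1)}\otimes x_{(2)}\in\U_\A^+\otimes\U_\A^+$ for $x\in\U^+_\A$.
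\item $\Ud_\A$ is a subalgebra of $\Ud$ and equals $\bigoplus_\lambda\U_\A^-\U_\A^+1_\lambda$. It is preserved by $\omega$, and $T_i$ maps $\Ud(\Pi')_\A$ onto $\Ud(\Pi)_\A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Independence follows from (P3) and Lemmas~\ref{lem:units} and~\ref{lem:ranktwo}. Since $\alpha_i$ can be first or last, $\U_\A^+$ is stable under multiplication by $\Lambda_i$ on both sides.

Let $L_b$ be the span of the PBW monomials in $\beta_1,\dots,\beta_b$. We show by induction on $b$, for all $\Pi$ at once, that $L_b$ is an algebra. We have $L_b=T_i(L_{b-1}')\Lambda_i$, where $\alpha_i=\beta_1$ and $L'_{b-1}$ belongs to $\Pi'$. By (P2),
\[
\Lambda_i\,T_i(L_{b-1}')\subset\U_\A^+\cap\kk L_b=L_b ,
\]
which completes the induction. The same argument, with the elements \eqref{eq:dual}, shows that the dual lattice is an algebra. This is the assertion on the coproduct.

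(2) By (P2), moving a divided power of the first or last root vector to the other end of the PBW monomials is a unitriangular change of basis, and it is integral by (1). Apply this to a path for $\Pi$ with roots $\alpha_i,\beta_2,\dots,\beta_\ell$, and to the path for $\Pi'$ with roots $\beta_2,\dots,\beta_\ell,-\alpha_i$. We get
\[
\Ud_\A1_\lambda=N_i\,\Lambda_i\,\omega(\Lambda_i)\,\omega(N_i)1_\lambda,\qquad
T_i\bigl(\Ud(\Pi')_\A1_\lambda\bigr)=N_i\,\omega(\Lambda_i)\,\Lambda_i\,\omega(N_i)1_\lambda .
\]
These agree by \eqref{eq:rankone}. For every $\Pi$, the lattice $\Ud_\A$ is stable under left multiplication by $\U^+_\A$. Since $F_{\beta_k}K_{\beta_k}\doteq T_{i_1}\cdots T_{i_k}(E'_{i_k})$, it is also stable under left multiplication by the $F_{\beta_k}^{(n)}$. So it is an algebra. Finally, exchanging the factors in $\U_\A^+\U_\A^-1_\lambda$ is unitriangular for the height. This gives the second description, and with it the stability under $\omega$.
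\end{proof}

For a ring $\A\subset R\subset\kk$ we write $\U_R^\pm$ and $\Ud_R$ for the $R$-spans, and call their elements \emph{integral}.

\section{Quantum supersymmetric pairs}\label{sec:pairs}

In this section we define $\Ui$, and we show that flatness implies the existence of the quasi $K$-matrix over $\kk$.

\subsection{The automorphism $\vartheta$}

\begin{definition}\label{def:satake}
Let $I=I_\circ\cup I_\bu$ be a partition. Call the roots in the span of $\{\alpha_j\}_{j\in I_\bu}$ \emph{black}. A \emph{Satake datum} is such a partition together with an involutive isometry $\theta$ of $X$ that preserves $\Phi$ and $p$, fixes the black roots, and sends every other positive root to a negative root.
\end{definition}

For a super Satake diagram $(I_\circ\cup I_\bu,\tau)$ of \cite{SW25} one takes $\theta=-w_\bu\tau$. Here a nontrivial $\tau$ is extended to $X$ as minus the reversal of coordinates for $\gl(m|n)$, and as the sign change of one $\epsilon_a$ for $\osp(2m|2n)$.

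The \emph{degree} $|\mu|$ of $\mu\in Q$ is the sum of its coefficients at the $\alpha_i$ with $i\in I_\circ$. It defines a grading $\U=\bigoplus_n\U[n]$. Modulo the black roots, $-\theta$ is an involution preserving the positive cone, so it permutes the white simple roots. Hence $|\theta\mu|=-|\mu|$. Let $\U_\bu$ be generated by $E_j,F_j,K_j^{\pm1}$ for $j\in I_\bu$. Then $\U_\bu^\pm=\U^\pm[0]$.

A reduced path from $\Pi$ to $\Pi'=-\theta\Pi$ crosses exactly the positive black roots. Let $T_\bu\colon\U(\Pi')\to\U(\Pi)$ be its composite. For $i\in I_\circ$, the image under $T_\bu$ of the generator of weight $-\theta\alpha_i$ is a root vector $E_{-\theta\alpha_i}$ that comes after all the black ones. When $I_\bu$ is even it is $\doteq T_{w_\bu}(E_{\tau i})$.

Fix $\va_i\in\kk^\times$ for $i\in I_\circ$, and a subring $R\subset\kk$ containing $q^{\pm1}$ and all $\va_i^{\pm1}$.

\begin{lemma}\label{lem:theta}
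There is an automorphism $\vartheta$ of $\U$ with $\vartheta(\U_\mu)=\U_{\theta\mu}$ and
\[
\vartheta|_{\U_\bu}=\mathrm{id},\qquad\vartheta(K_\mu)=K_{\theta\mu},\qquad\vartheta(F_i)=\va_iE_{-\theta\alpha_i}K_i^{-1}\quad(i\in I_\circ).
\]
It induces an automorphism of $\Ud_R$ sending $1_\lambda$ to $1_{\theta\lambda}$.
\end{lemma}

\begin{proof}
Let $\omega_\theta\colon\U(\Pi)\to\U(\Pi')$ be $\omega$ followed by the relabelling induced by $-\theta$. Since $(\theta\mu,\nu)$ is symmetric, there is an automorphism $g$ fixing $\U^0$ with $g(E_i)=E_iK_{\theta\alpha_i}$ and $g(F_i)=K_{\theta\alpha_i}^{-1}F_i$. It satisfies $g(u)\doteq uK_{\theta\mu}$ for $u\in\U_\mu$.

For $j\in I_\bu$ we can end the path by crossing $\alpha_j$. So Lemma~\ref{lem:units} gives $T_\bu\omega_\theta(F_j)\doteq F_jK_j$ and $T_\bu\omega_\theta(E_j)\doteq K_j^{-1}E_j$. Thus $gT_\bu\omega_\theta$ fixes $E_j$ and $F_j$ up to units. For $i\in I_\circ$ it sends $F_i$ to a unit multiple of $E_{-\theta\alpha_i}K_i^{-1}$. Precompose with a suitable rescaling, whose scalars lie in $R^\times$. Each factor preserves the integral form, by Proposition~\ref{prop:form}.
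\end{proof}

Put $\psi=\vartheta^{-1}$. For $i\in I_\circ$ define $Y_i,Y_i'$ by
\[
\vartheta(F_i)=-(-1)^{p(i)}K_i^{-1}Y_i,\qquad\psi(F_i)=-Y_i'K_i ,
\]
and put $Y_j=Y_j'=0$ for $j\in I_\bu$.

\begin{lemma}\label{lem:Y}
We have $Y_i,Y_i'\in\U^+_{-\theta\alpha_i}$, and $r_i(Y_k)=\lr k(Y_i')$ for all $i,k\in I$.
\end{lemma}

\begin{proof}
By (P1), a root vector that comes after all the black ones is orthogonal to $\U^+E_j$ for $j\in I_\bu$. So $r_j(Y_k)=0$. By (P3), $\psi$ is built from $\sigma T_\bu\sigma$ for the reverse path, and so $Y_i'$ is a multiple of the image under $\sigma$ of such a root vector. Hence $Y_i'\in\U^+$ and $\lr j(Y_i')=0$. This settles the case where $i$ or $k$ is black.

Let $i,k$ be white, and put $\varepsilon=-(-1)^{p(k)}$. Then
\begin{align*}
\vartheta(F_k)F_i-\chi(\alpha_i,\alpha_k)F_i\,\vartheta(F_k)&=\varepsilon K_k^{-1}[Y_k,F_i],\\
F_k\,\psi(F_i)-\chi(\alpha_i,\alpha_k)\psi(F_i)F_k&=(-1)^{p(i)p(k)}[Y_i',F_k]K_i ,
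\end{align*}
and $\psi$ takes the first line to the second. By \eqref{eq:xF}, the terms whose Cartan factor $K_\nu$ has $|\nu|=0$ are $\varepsilon K_k^{-1}r_i(Y_k)K_i$ and $\varepsilon K_k^{-1}\,\lr k(Y_i')K_i$, respectively. The first of these is fixed by $\psi$. Indeed $r_i(Y_k)\in\U_\bu^+$, and if it is nonzero then $\theta\alpha_k+\alpha_i$ is a combination of black roots, so that $\theta$ fixes $\alpha_i-\alpha_k$.
\end{proof}

\subsection{$\imath$Quantum supergroups}
Let $\Uio$ be the span of the $K_\mu$ with $\theta\mu=\mu$. Let $\Ui$ be the subalgebra generated by $\U_\bu$, $\Uio$ and the elements $B_i=F_i+\vartheta(F_i)$ for $i\in I_\circ$. Put $B_j=F_j$ for $j\in I_\bu$.

The algebra $\Ui$ is a right coideal subalgebra. Indeed, $r_j(Y_i)=0$ for $j\in I_\bu$ gives $\Delta(Y_i)\in Y_i\otimes1+\U_\bu^+\U^0\otimes\U^+[1]$. The Cartan factors here are the $K_\nu$ with $\nu\equiv-\theta\alpha_i$ modulo black roots. Hence $\Delta(B_i)\in B_i\otimes K_i^{-1}+\U_\bu^+\Uio\otimes\U$.

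For a word $J=(j_1,\dots,j_m)$ write $F_J=F_{j_1}\cdots F_{j_m}$ and $B_J=B_{j_1}\cdots B_{j_m}$. Fix a set $\mathcal J$ of words such that $\{F_J\}_{J\in\mathcal J}$ is a basis of $\U^-$.

\begin{definition}\label{def:flat}
$\Ui$ is \emph{flat} if $\{B_J\}_{J\in\mathcal J}$ is a basis of the left $\U_\bu^+\Uio$-module $\Ui$.
\end{definition}

\begin{remark}
By \cite[Theorem B]{SW25}, $\Ui$ is flat for every super Satake diagram that is not of type sFII and has no subdiagram $\bullet\!-\!\otimes\!-\!\bullet$, under the conditions on the parameters imposed there. The algebras of \cite{SW25} contain a parity operator and may have a larger Cartan part; neither affects flatness. Their $E_i$ are scalar multiples of ours, and this multiplies the $\va_i$ by fixed scalars.
\end{remark}

Consider the algebra filtration $\F_n=\sum_{k\le n}\U^-[-k]\,\U^0\U^+$ of $\U$. Let $\F_n^\imath$ be the span of the products of generators of $\Ui$ with at most $n$ factors $B_i$, $i\in I_\circ$. If $J$ has $n$ white letters, then $B_J\in F_J+\F_{n-1}$. So $\{B_J\}_{J\in\mathcal J}$ is a filtered basis of $\U$ over $\U^+\U^0$, on either side. Since $[E_j,B_k]=[E_j,F_k]$ for $j\in I_\bu$, induction on $n$ shows that flatness is equivalent to
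\begin{equation}\label{eq:flat}
\Ui\cap\F_n=\F_n^\imath\qquad\text{for all }n .
\end{equation}

\subsection{The quasi $K$-matrix}
Let $\Sigma\subset Q$ be the monoid generated by the $\alpha_i-\theta\alpha_i$, $i\in I_\circ$. Its elements are even, have even degree, and are negated by $\theta$. A \emph{quasi $K$-matrix} is a formal sum $\up=\sum_{\mu\in\Sigma}\up_\mu$, with $\up_0=1$ and $\up_\mu\in\U^+_\mu$, such that
\begin{equation}\label{eq:K}
b\up=\up\,\psi(b)\qquad(b\in\Ui).
\end{equation}
Each graded component $\up[h]$ is a finite sum. By \eqref{eq:xF}, the relation \eqref{eq:K} for $b=B_i$, $i\in I$, is equivalent to
\begin{equation}\label{eq:rec}
\lr i(\up)=Y_i\up,\qquad r_i(\up)=\up Y_i'.
\end{equation}
The equations on the left already determine $\up$. The element of \cite[Theorem C]{SW25} commutes with $\U_\bu$ and conjugates $B_i$ into $F_i+\U^+K_i$, so it satisfies them. It therefore coincides with the element constructed next.

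\begin{proposition}\label{prop:exist}
If $\Ui$ is flat, then the quasi $K$-matrix exists.
\end{proposition}

\begin{proof}
Let $h\ge2$ be even. Suppose that the $\up[k]$ for $k<h$ have been found, commute with $\U_\bu$, and satisfy \eqref{eq:rec} in their degrees. Let $\up^<$ be their sum, and put $A_i=Y_i\up[h-2]$ and $A_i'=\up[h-2]Y_i'$. The map $D(b)=b\up^<-\up^<\psi(b)$ satisfies $D(bb')=bD(b')+D(b)\psi(b')$. It vanishes on $\U_\bu\Uio$, and
\[
D(B_i)=A_i'K_i-(-1)^{p(i)}K_i^{-1}A_i\in\U[h-1].
\]

Let $\mu\in\Sigma$ have degree $h$, and let $f$ be a noncommutative polynomial of weight $\mu$ with $f(E)=0$. Then $f(F)=0$, so $f(B)\in\F_{h-1}^\imath$ by \eqref{eq:flat}. Hence $D(f(B))$ has no component of degree $0$. For a word of weight $\mu$, the degree $0$ component of $D(B_{i_1}\cdots B_{i_m})$ is
\[
\sum_kF_{i_1}\cdots F_{i_{k-1}}D(B_{i_k})F_{i_{k+1}}\cdots F_{i_m}.
\]
Take its coefficient of $K_{-\mu}$ in $\U^-\U^0\U^+$. Only $k=1$ contributes. By \eqref{eq:xF} the coefficient is $\pm\langle A_{i_1},E_{i_2}\cdots E_{i_m}\rangle$, with a sign that depends only on $\mu$. So $E_{i_1}\cdots E_{i_m}\mapsto\langle A_{i_1},E_{i_2}\cdots E_{i_m}\rangle$ is a well-defined functional on $\U^+_\mu$. Let $\up_\mu$ represent it. Then $\lr i(\up[h])=A_i$ for all $i$.

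Next, with sums over $\nu\in\Sigma$ of degree $h-2$,
\begin{align*}
r_i(A_k)&=Y_k\up[h-4]Y_i'+\textstyle\sum_\nu\chi(\alpha_i,\nu)\,r_i(Y_k)\up_\nu,\\
\lr k(A_i')&=Y_k\up[h-4]Y_i'+\textstyle\sum_\nu\chi(\alpha_k,\nu)\,\up_\nu\,\lr k(Y_i').
\end{align*}
These agree by Lemma~\ref{lem:Y}. Indeed, if $r_i(Y_k)\neq0$, then it lies in $\U_\bu^+$ and $\theta$ fixes $\alpha_i-\alpha_k$, so $(\alpha_i,\nu)=(\alpha_k,\nu)$. Thus $r_i(\up[h])-A_i'$ is killed by all $\lr k$, and it vanishes.

Finally let $j\in I_\bu$. The element $\up[h]$ commutes with $F_j$ and $K_j$. Also $E_j$ supercommutes with $[\up[h],F_i]=D(B_i)$, because $\vartheta$ fixes $E_j$. So $[E_j,\up[h]]$ supercommutes with all $F_i$, and it vanishes.
\end{proof}

From now on $\Ui$ is flat. We use this only through the existence of $\up$.

\section{Integral lifts}\label{sec:lifts}

In this section we show that integrality of $\up$ up to a given degree produces integral elements of $\Ui$ with prescribed leading terms up to that degree.

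Write $\bar\lambda$ for the class of $\lambda$ in $X_\imath=X/(1-\theta)X$. We say that $b\in\Ui$ is \emph{integral on} $\zeta\in X_\imath$ if $b1_\lambda\in\Ud_R$ for all $\lambda\in\zeta$. Define
\[
M(\lambda)=\U1_\lambda\Big/\sum_{n>0}\U\,\U[n]1_\lambda ,
\]
and let $v_\lambda$ be the image of $1_\lambda$. This module is free of rank one over $\U^-\otimes\U_\bu^+$ and is graded in degrees $\le0$. The image of $\Ud_R$ in it is $M_R(\lambda)=\U_R^-\U_{\bu,R}^+v_\lambda$.

Let $M(\lambda)^\psi$ be the same space and lattice, with the action $u\cdot m=\psi(u)m$. By Lemma~\ref{lem:theta} it is isomorphic, with its lattice, to $\U1_{\theta\lambda}/\sum_{n<0}\U\,\U[n]1_{\theta\lambda}$. In particular, for $x\in\U^+$, the vector $x\cdot v_\lambda$ is integral (resp.\ zero) if and only if $x$ is. Let $Z(\lambda)=\U^-\eta_\lambda$ be the Verma module, with lattice $\U_R^-\eta_\lambda$.

\begin{lemma}\label{lem:tensor}
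Let $u\in\U$ and $\lambda_1,\lambda_2\in X$.
\begin{enumerate}
\item In $M(\lambda_1)\otimes Z(\lambda_2)$, the vector $u(v_{\lambda_1}\otimes\eta_{\lambda_2})$ is integral (resp.\ zero) if and only if $uv_{\lambda_1+\lambda_2}$ is.
\item In $M(\lambda_1)^\psi\otimes Z(\lambda_2)$, the vector $u\cdot(v_{\lambda_1}\otimes\eta_{\lambda_2})$ is integral (resp.\ zero) if and only if $u1_{\theta\lambda_1+\lambda_2}$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ be the weight of $v\otimes\eta=v_{\lambda_1}\otimes\eta_{\lambda_2}$. Write $u1_\lambda=\sum_yy\,x_y1_\lambda$, where $y$ runs over the PBW basis of $\U^-$ and $x_y\in\U^+$. In both cases
\[
u(v\otimes\eta)=\sum_yy(x_yv\otimes\eta).
\]
Now $y(m\otimes\eta)$ is $\pm m\otimes y\eta$ plus terms whose second factor has smaller height, and it is integral if $m$ is, by Proposition~\ref{prop:form}. By descending induction on the height, $u(v\otimes\eta)$ is integral (resp.\ zero) if and only if all $x_yv$ are. In case (1) this is a condition on the degree $0$ components of the $x_y$. In case (2) it is a condition on the $x_y$ themselves.
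\end{proof}

\begin{proposition}\label{prop:transfer}
Let $b\in\Ui\cap\F_n$ and $\bar\lambda=\bar\lambda'$. Then $bv_\lambda=0$ if and only if $b1_{\lambda'}=0$. If $\up[k]$ is integral for all $k\le n$, then $bv_\lambda$ is integral if and only if $b1_{\lambda'}$ is.
\end{proposition}

\begin{proof}
Choose $\lambda_1$ with $\lambda-\lambda'=\lambda_1-\theta\lambda_1$, and put $\lambda_2=\lambda-\lambda_1$. Then $\lambda'=\theta\lambda_1+\lambda_2$. By \eqref{eq:K}, $\up\colon M(\lambda_1)^\psi\to M(\lambda_1)$ is an isomorphism of $\Ui$-modules, and it fixes $v_{\lambda_1}$. Since $\Delta(b)\in\Ui\otimes\U$, we get
\[
b(v_{\lambda_1}\otimes\eta_{\lambda_2})=(\up\otimes1)\bigl(b\cdot(v_{\lambda_1}\otimes\eta_{\lambda_2})\bigr).
\]
On the left, the first tensor factor has degree $\ge-n$. On that part of $M(\lambda_1)$, the operators $\up^{\pm1}$ involve only the $\up[k]$ with $k\le n$. Now apply Lemma~\ref{lem:tensor}.
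\end{proof}

\begin{corollary}\label{cor:lifts}
Suppose that $\up[k]$ is integral for all $k\le n$. Let $y\in\U^-_R[-n]$, $x\in\U_{\bu,R}^+$ and $\lambda\in X$. Then there is $b\in\Ui$, integral on $\bar\lambda$, with $b-yx\in\F_{n-1}$ and $bv_\lambda=yxv_\lambda$.
\end{corollary}

\begin{proof}
Write $y$ as a polynomial in the $F_i$, and replace each $F_i$ by $B_i$. This gives $b_0\in\Ui$ with $b_0-yx\in\F_{n-1}$. The vector $(b_0-yx)v_\lambda$ has degrees $>-n$. By induction on $n$, over $\kk$, it equals $b_1v_\lambda$ for some $b_1\in\Ui\cap\F_{n-1}$. Put $b=b_0-b_1$ and apply Proposition~\ref{prop:transfer}.
\end{proof}

\section{Integrality of the quasi $K$-matrix}\label{sec:integrality}

In this section we prove that $\up$ is integral. We begin with two lemmas on $\U$ alone.

\subsection{Commutators}
Let $W$ be any $\A$-module. Commutators with elements of $\Ud_\A$ make sense in $\Ud_\A\otimes_\A W$.

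\begin{lemma}\label{lem:comm}
Let $0\ne x\in\U_\A^+\otimes W$ have weight $\mu\neq0$. Fix a full path, and let $\beta$ be the first root whose root vector occurs in the PBW expansion of $x$. Then $[x,F_\beta^{(n)}]1_\lambda\ne0$ for some $\lambda\in X$ and some $n\geq1$ such that either $n=1$, or the factor $E_\beta^{(n)}$ occurs in $x$ and $\mu\ne n\beta$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:form} we may apply the inverses of the $T_i$ preceding $\beta$. So we assume that $\beta=\alpha_i$ is first in the path, and we omit the index $i$. Write $x=\sum_nx_nE^{(n)}$ with $x_n\in N\otimes W$. Since $\kk N=\ker r_i$, formula \eqref{eq:xF} gives $[N,F]\subset NK^{-1}$.

Suppose that $[x,F]1_\lambda=0$ for all $\lambda$. By \eqref{eq:EnF}, the coefficient of $E^{(n-1)}1_\lambda$ gives
\[
\frac{z-t^{1-n}z^{-1}}{c(n)}\,x_n+z^{-1}x'_{n-1}=0\qquad(n\ge1),
\]
where $x'_{n-1}$ does not depend on $\lambda$. By \eqref{eq:lattice} we may take $z=1$ and $z=q^{d}$. Multiplying by $z$ and subtracting gives $\frac{c}{c(n)}x_n=0$. Some $x_n$ with $n\ge1$ is nonzero. So $\beta$ is odd and non-isotropic, and $x_n=0$ for odd $n$.

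Let $k\ge2$ be the least positive index with $x_k\neq0$. If $\mu=k\beta$, then $x=E^{(k)}\otimes w$. For $l=2-k$, \eqref{eq:EnF} gives $[x,F]1_\lambda\doteq E^{(k-1)}1_\lambda\otimes w\ne0$, a contradiction. So $\mu\ne k\beta$.

We have $F^{(k)}x_n=\sum_jx_{n,j}K^{-j}F^{(k-j)}$, with $x_{n,j}\in N\otimes W$ and $x_{n,0}=\pm x_n$. Expand $F^{(k)}x1_\lambda$ in terms of the spaces $(N\otimes W)E^{(a)}F^{(b)}1_\lambda$. By \eqref{eq:EaFb}, the term with $a=b=0$ is
\[
z^{-k}x_{0,k}+u\binom{-l}{k}_{\!t}x_k,\qquad u\doteq1 .
\]
The product $xF^{(k)}1_\lambda$ has no such term. If $[x,F^{(k)}]1_\lambda$ vanished for all $\lambda$, then $l=0$ would give $x_{0,k}=0$, and $l=-k$ would give $x_k=0$. So $n=k$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:rootvector}
Let $\alpha_1,\alpha_2$ be simple roots, and let $\beta\in\N\alpha_1+\N\alpha_2$ be an even non-simple root. In each case below, one of the two root vectors $E_\beta$ of this rank two subsystem has the stated property for all $0\ne w\in W$.
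\begin{enumerate}
\item If the subsystem is not of type $G_2$, then $[E_\beta\otimes w,F_i]1_0\ne0$ for some $i\in\{1,2\}$.
\item If it is of type $G_2$ and $(\beta,\alpha_i^\vee)>0$, then $[E_\beta\otimes w,F_i^{(n)}]1_0\neq0$ for some $n\ge1$ with $n\alpha_i\le\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $s=\chi(\alpha_1,\alpha_2)$, formula \eqref{eq:xF} gives
\begin{equation}\label{eq:E12}
\bigl[[E_1,E_2]_\chi,F_1\bigr]\doteq\frac{1-s^2}{c_1}E_2K_1^{-1},\qquad
\bigl[[E_1,E_2]_\chi,F_2\bigr]\doteq\frac{1-s^2}{c_2}E_1K_2 .
\end{equation}
Suppose $\beta=\alpha_1+\alpha_2$. Number the roots so that $m_{12}=1$, and take $E_\beta=n_{12}^{-1}[E_1,E_2]_\chi$. If $\alpha_1$ is even, then $n_{12}=1$ and $1-s^2\doteq c_1$, so $F_1$ works. If $\alpha_1$ is isotropic, then $1-s^2\doteq c_2n_{12}$ by \eqref{eq:dd}, so $F_2$ works.

Otherwise we may assume that $\beta=2\alpha_1+\alpha_2$ and $m_{12}=2$. Then $\alpha_2$ is even, because $\beta$ is, and $m_{21}=1$. Take $E_\beta=n_{12}^{-1}\ad(E_1)^2(E_2)$. We have
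\[
[E_\beta,F_1]\doteq\frac{(1+t_1)(1-t_1^{-1})}{n_{12}\,c_1}[E_1,E_2]_\chi K_1^{-1}\doteq[E_1,E_2]_\chi K_1^{-1}.
\]
Finally $[E_1,E_2]_\chi\otimes w\ne0$, by the second formula in \eqref{eq:E12} and $1-s^2\doteq c_2$.

(2) Take the path that begins with $\alpha_i$, so that $E_\beta\in N_i$. The lattice $N_i$ is stable under the adjoint action of the $E_i^{(n)}$ and $F_i^{(n)}$. This action is locally nilpotent, since no root occurring in $N_i$ is a multiple of $\alpha_i$. For $x\in N_i$, the element $\ad(F_i^{(n)})(x)$ is, up to a unit, the term of $[x,F_i^{(n)}]K_i^n$ that is free of $F_i$.

If the claim fails, then $v=E_\beta\otimes w$ is killed by all $\ad(F_i^{(n)})$ with $n\ge1$. Let $m=(\beta,\alpha_i^\vee)$. For large $n$, \eqref{eq:EaFb} gives
\[
0=\ad(F_i^{(n)}E_i^{(n)})v\doteq\binom{-m}{n}_{\!t_i}v\doteq\binom{m+n-1}{m-1}_{\!t_i}v .
\]
Taking successive differences in $n$ by the $q$-Pascal rule, we get $v=0$. This is a contradiction.
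\end{proof}

\subsection{The induction}

\begin{lemma}\label{lem:Kcomm}
Suppose that $\up[k]$ is integral for all $k<h$, and let $|\mu|=h$. Then $[\up_\mu,y]1_\lambda$ is integral for all $\lambda\in X$ in the following cases:
\begin{enumerate}
\item $y\in\U_R^-[-n]$ with $n<h$;
\item $y=F_i^{(2)}$, where $i\in I_\circ$ is even and $\theta\alpha_i\ne-\alpha_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $y$ is a weight vector, of degree $-n$. In both cases there is $b\in\Ui$, integral on $\bar\lambda$, such that $b-y$ has only components of degree $>-n$. In case (1) this is Corollary~\ref{cor:lifts}.

In case (2), $\lr i(Y_i)$ lies in $\U_\bu^+$ and is killed by all $r_j$ with $j\in I_\bu$. So it is a scalar, and it vanishes because $-\theta\alpha_i\neq\alpha_i$. By \eqref{eq:xF}, the element $C=\vartheta(F_i)F_i-t_iF_i\vartheta(F_i)$ therefore lies in $\U_\bu^+$. We take
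\[
b=\frac{B_i^2-C}{1+t_i}=F_i^{(2)}+F_i\,\vartheta(F_i)+\vartheta(F_i^{(2)}).
\]

By \eqref{eq:K}, the lowest component of $\psi(b)$ is also $y$. Moreover $\psi(b)1_\lambda=\psi(b1_{\theta\lambda})$ is integral, since $\theta\lambda\in\bar\lambda$. The component of degree $h-n$ in \eqref{eq:K} reads
\[
[\up[h],y]1_\lambda=\sum_{k<h}\bigl(b[h-n-k]\,\up[k]-\up[k]\,\psi(b)[h-n-k]\bigr)1_\lambda .
\]
The right side is integral, because $\Sigma\subset(1-\theta)X$. Now take weight components.
\end{proof}

\begin{theorem}\label{thm:integral}
If $\Ui$ is flat, then all components of $\up$ and of $\up^{-1}$ lie in $\U_R^+$.
\end{theorem}

\begin{proof}
It suffices to treat $\up$. Suppose that $\up_\mu$ is not integral, with $h=|\mu|$ minimal. Then $h\ge2$. Put $W=\kk/R$, and let $x\ne0$ be the image of $\up_\mu$ in $\U^+/\U_R^+=\U_\A^+\otimes W$. By Lemma~\ref{lem:Kcomm},
\begin{equation}\label{eq:commutes}
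[x,y]1_\lambda=0\qquad\text{for all }\lambda\in X\text{ and }y\in\U_\A^-[-n],\ n<h .
\end{equation}

\smallskip
\emph{Step 1: $\mu$ is a root, and for every full path $x=E_\mu\otimes w$ with $w\ne0$.}

Let $\beta$ and $n$ be as in Lemma~\ref{lem:comm}. By \eqref{eq:commutes} we have $|n\beta|\geq h$. Hence $x$ involves a PBW monomial $x'E_\beta^{(n)}$ with $x'$ of degree $0$, that is, with $x'\in\U^+_\bu$. By \eqref{eq:rec}, $\up_\mu$ is orthogonal to $E_j\U^+$ for $j\in I_\bu$. So (P1) forces $x'=1$ and $\mu=n\beta$. Then $n=1$ by Lemma~\ref{lem:comm}. By convexity, $E_\beta$ is the only PBW monomial of weight $\beta$ in the roots from $\beta$ onwards.

\smallskip
\emph{Step 2: reduction to rank two.}

The positive degree part of $\g$ is generated by its degree $1$ part. So $\mu$ is a sum of two positive roots of $\g$ of positive degree. They are not proportional, because $\mu\in\Phi$. Let $P$ be the plane that they span, and let $\gamma_1,\gamma_2$ be the simple roots of $\Phi^+\cap P$. Each $\gamma_i$ occurs in one of the two summands, so $|\gamma_i|<h$. The root $\mu$ is even, and it is not simple in $P$.

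Take a functional that vanishes on $P$ and on no other root, and perturb it slightly by a functional that is positive on $\Pi$. This defines a simple system containing $\gamma_1$ and $\gamma_2$. A reduced path from $\Pi$ to it can be continued through $P$ in either order, and then to a full path. Its composite of the $T_i$ sends the rank two root vectors to root vectors of $\U^+$. So Step 1 and Lemma~\ref{lem:rootvector} apply.

If $P$ is not of type $G_2$, we get $[x,F_{\gamma_i}]1_0\neq0$ for some $i$. This contradicts \eqref{eq:commutes}.

\smallskip
\emph{Step 3: $P$ is of type $G_2$.}

Choose $i$ with $(\mu,\gamma_i^\vee)>0$, and let $\gamma_j$ be the other simple root of $P$. Then $[x,F_{\gamma_i}^{(n)}]1_0\ne0$ for some $n$ with $\mu-n\gamma_i\in\N\gamma_1+\N\gamma_2$. By \eqref{eq:commutes} we have $|n\gamma_i|=h$, so $\gamma_j$ is black. Since $\theta\mu=-\mu$, the root $\mu$ is orthogonal to all black roots. Let $\gamma_1$ be the short simple root. Then either $j=2$ and $\mu=2\gamma_1+\gamma_2$, or $j=1$ and $\mu=3\gamma_1+2\gamma_2$. In both cases $n=2$.

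If $\gamma_i\in\Pi$, this contradicts Lemma~\ref{lem:Kcomm}(2). That lemma applies because $\gamma_i$ is not orthogonal to the black root $\gamma_j$, so $\theta\gamma_i\ne-\gamma_i$.

Otherwise $\g=G(3)$. Its odd roots are $\pm\delta$ and $\pm\delta+\epsilon$, where $\epsilon$ is a short root in $P$ and $\delta\perp P$ is positive. Let $\epsilon_0=2\gamma_1+\gamma_2$. If $\delta-\epsilon_0$ were positive, every positive root outside $P$ would have positive $\delta$-coefficient, and $\gamma_i$ would lie in $\Pi$. So $\epsilon_0-\delta$ is positive. It is not black, as it is not orthogonal to $\mu$. Now write
\[
\mu=\begin{cases}
(\epsilon_0-\delta)+(\gamma_1+\gamma_2+\delta)&\text{if }j=1,\\
(\epsilon_0-\delta)+\delta&\text{if }j=2\text{ and }\delta\text{ is not black},\\
(\gamma_1-\delta)+(\gamma_1+\gamma_2+\delta)&\text{if }j=2\text{ and }\delta\text{ is black}.
\end{cases}
\]
In each case both summands are odd roots of positive degree. Their plane is not of type $G_2$, and Step 2 gives a contradiction.
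\end{proof}

\begin{example}\label{ex:gl21}
Let $\g=\gl(2|1)$, with two isotropic simple roots and $(\alpha_1,\alpha_2)=1$. Let $I_\bu=\varnothing$, $\theta\alpha_1=-\alpha_2$, and
\[
B_1=F_1+E_2K_1^{-1},\qquad B_2=F_2-q^{-1}E_1K_2^{-1}.
\]
Then $Y_1=qE_2$ and $Y_2=-E_1$. For $\beta=\alpha_1+\alpha_2$ we have $E_\beta=E_1E_2+qE_2E_1$. Solving \eqref{eq:rec} gives
\[
\up_\beta=(q^{-1}-q)E_2E_1,\qquad
\up_{2\beta}=(1-q^2)E_\beta^{(2)}+(q-q^{-1})^2E_2E_\beta E_1 .
\]
In the basis $(E_1E_2)^2,(E_2E_1)^2$, the first coefficient of $\up_{2\beta}$ is $(1-q^2)/(1+q^2)$. So $\up$ does not lie in the $\A$-algebra generated by the simple divided powers.
\end{example}

\section{Integral bases and the Iwasawa decomposition}\label{sec:bases}

In this section we deduce Theorem~\ref{th:A} and discuss specialization.

\subsection{The modified $\imath$quantum supergroup}
For $b\in\Ui$ and $\zeta\in X_\imath$, let $b1_\zeta$ denote the family $(b1_\lambda)_{\lambda\in\zeta}$. Since $\Ui$ is $X_\imath$-graded, $\Udi=\bigoplus_\zeta\Ui1_\zeta$ is an algebra, and it acts on $\Ud$ on both sides. Let $\Udi_R$ be the subalgebra spanned by the $b1_\zeta$ with $b$ integral on $\zeta$.

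This integral form is again a coideal: if $b$ is integral on $\zeta+\bar\lambda$, then
\[
\Delta(b)(1_\zeta\otimes1_\lambda)\in\Udi_R1_\zeta\otimes_R\Ud_R1_\lambda .
\]
To see this, expand the second factor in an $R$-basis. The coefficients lie in $\Ui$, and they are integral on $\zeta$ by Proposition~\ref{prop:form}.

Fix a full path that crosses the black roots first. Let $V_R^+$ be the $R$-span of the PBW monomials in the non-black roots. Then multiplication gives $V_R^+\otimes_R\U_{\bu,R}^+\cong\U_R^+$.

\begin{theorem}\label{thm:basis}
Suppose that $\Ui$ is flat.
\begin{enumerate}
\item For every $\lambda\in X$, the map $\Udi_R1_{\bar\lambda}\to M_R(\lambda)$, $b\mapsto bv_\lambda$, is an isomorphism.
\item For every PBW monomial $y\in\U^-[-n]$ and every $\zeta\in X_\imath$ there is an $X_\imath$-homogeneous element $B_{y,\zeta}\in\Udi_R1_\zeta\cap(y+\F_{n-1})1_\zeta$. For any such choice, the products $B_{y,\zeta}\,x$, with $x$ a PBW monomial of $\U_\bu^+$, form an $R$-basis of $\Udi_R$.
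\item Multiplication is an isomorphism $\bigoplus_{\lambda\in X}V_R^+1_\lambda\otimes_R1_{\bar\lambda}\Udi_R\to\Ud_R$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:integral}, the results of Section~\ref{sec:lifts} hold for all $n$. The map in (1) is injective by Proposition~\ref{prop:transfer} and surjective by Corollary~\ref{cor:lifts}.

That corollary also provides $B_{y,\zeta}$, after passing to a homogeneous component. When $B_{y,\zeta}\,x\in\Udi1_{\bar\lambda}$, the vector $B_{y,\zeta}\,x\,v_\lambda$ is $yxv_\lambda$ plus integral terms of higher degree. So these vectors form a basis of $M_R(\lambda)$, and (2) follows from (1).

For (3) we use a leading term argument, as in \cite[\S3]{SoZ26}. For $y\in\U^-[-n]$ of height $m$, order the pairs $(n,m)$ lexicographically. By (2), the left side has a basis indexed by tuples $(v,\lambda,y,x)$, where $v$ is a PBW monomial of $V_R^+$; the class $\zeta$ is determined by $\lambda$ and $y$. The image of such a basis element is
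\[
v1_\lambda B_{y,\zeta}\,x=\pm\,y\,vx\,1_{\lambda'}+\text{(integral terms with a smaller pair)},
\]
where $\lambda'=\lambda-\operatorname{wt}y-\operatorname{wt}x$. The elements $y\,vx\,1_{\lambda'}$ form a basis of $\Ud_R$, and the pairs are well ordered. This proves (3).
\end{proof}

\begin{remark}\label{rem:necessary}
Flatness is necessary. Suppose that Theorem~\ref{thm:basis}(2) holds for some $R$. Then it holds over $\kk$, so the elements $B_Jx1_\zeta$, with $J\in\mathcal J$ and $x\in\U^+_\bu$, span $\Udi1_\zeta$. Write $b\in\Ui$ as $\sum_JB_Jx_J$ with $x_J\in\U^+\U^0$. Then $x_J1_\lambda=x_{J,\bar\lambda}1_\lambda$ for some $x_{J,\bar\lambda}\in\U_\bu^+$ depending only on $\bar\lambda$. This forces $x_J\in\U_\bu^+\Uio$, and \eqref{eq:flat} follows. Thus the following are equivalent: flatness, the existence of $\up$ over $\kk$, the existence of $\up$ over $R$, and the basis theorem over $R$.
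\end{remark}

\subsection{Base change}
Let $R'$ be a commutative $R$-algebra, and define $\U^\pm_{R'}$, $\Ud_{R'}$ and $\Udi_{R'}$ by extension of scalars. All parts of Theorem~\ref{thm:basis} hold over $R'$. By part (1), the map $\Udi_{R'}1_{\bar\lambda}\to\Ud_{R'}1_\lambda$ is split injective. For parameters in $\pm q^\Z$, the ring $R'$ can be any commutative ring with a chosen unit $q$.

\begin{proposition}\label{prop:unique}
The image of $\up$ is the only formal sum $1+\sum_{|\mu|>0}\up'_\mu$ of even elements $\up'_\mu\in\U^+_{R'}$ of weight $\mu$ that satisfies \eqref{eq:K} for all $b\in\Udi_{R'}$.
\end{proposition}

\begin{proof}
Let $\Xi$ be the difference of two solutions. Taking $b=1_\zeta$ shows that its weights lie in $(1-\theta)X$. Suppose that $\Xi_\mu\neq0$, with $|\mu|$ minimal. Take $b=B_{y,\bar\lambda}$ and compare lowest components, as in Lemma~\ref{lem:Kcomm}. This gives $[\Xi_\mu,y]1_\lambda=0$ for all PBW monomials $y\in\U^-$ and all $\lambda$. That contradicts Lemma~\ref{lem:comm} with $W=R'$.
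\end{proof}

\subsection{$\imath$Canonical bases}
Let $\kk=\Q(q)$ and $R=\A$. The bar involution of $\U$ fixes the $E_i$ and $F_i$, and inverts $q$ and the $K_\mu$. By a \emph{based module} we mean a finite-dimensional $X$-weight module with a basis $\mathbf B$ of weight vectors satisfying two conditions: the lattice $\A\mathbf B$ is $\Ud_\A$-stable, and the antilinear map fixing $\mathbf B$ satisfies $\overline{um}=\bar u\,\bar m$.

\begin{corollary}\label{cor:canonical}
Suppose that $\Ui$ is flat, that $\va_i\in\pm q^\Z$, and that $\overline{\vartheta(F_i)}=\psi(F_i)$ for all $i\in I_\circ$, as in Example~\ref{ex:gl21}. On any based module, $m\mapsto\up\bar m$ is an antilinear involution that preserves $\A\mathbf B$ and commutes with the $B_i$. There is a unique $\A$-basis $\{m^\imath\}_{m\in\mathbf B}$ of $\A\mathbf B$ that is fixed by this involution and satisfies
\[
m^\imath\in m+\sum_{\operatorname{wt}m'-\operatorname{wt}m\,\in\,\Sigma\setminus\{0\}}q^{-1}\Z[q^{-1}]\,m'.
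\]
\end{corollary}

\begin{proof}
By assumption $B_i\up=\up\overline{B_i}$ for all $i\in I$. Hence $\up\overline\up$ commutes with all $B_i$. Its lowest nonconstant component would commute with all $F_i$, so $\up\overline\up=1$. The involution preserves $\A\mathbf B$ by Theorem~\ref{thm:integral}, and it is unitriangular. Now apply \cite[Lemma 24.2.1]{Lus93}.
\end{proof}

\begin{thebibliography}{AMS24}

\bibitem[AMS24]{AMS24} D. Algethami, A. Mudrov and V. Stukopin, \emph{Quantum super-spherical pairs}, arXiv:2407.19477.

\bibitem[AnV26]{AnV26} I. Angiono and C. Vay, \emph{Super quantum groups of divided powers \`a la Lusztig}, arXiv:2611.26505.

\bibitem[AY15]{AY15} I. Angiono and H. Yamane, \emph{The $R$-matrix of quantum doubles of Nichols algebras of diagonal type}, J. Math. Phys. \textbf{56} (2015), 021702.

\bibitem[AV22]{AV22} A. Appel and B. Vlaar, \emph{Universal K-matrices for quantum Kac--Moody algebras}, Represent. Theory \textbf{26} (2022), 764--824.

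\bibitem[BK19]{BK19} M. Balagovi\'c and S. Kolb, \emph{Universal K-matrix for quantum symmetric pairs}, J. Reine Angew. Math. \textbf{747} (2019), 299--353.

\bibitem[BW18]{BW18} H. Bao and W. Wang, \emph{Canonical bases arising from quantum symmetric pairs}, Invent. Math. \textbf{213} (2018), 1099--1177.

\bibitem[BW21]{BW21} H. Bao and W. Wang, \emph{Canonical bases arising from quantum symmetric pairs of Kac--Moody type}, Compos. Math. \textbf{157} (2021), 1507--1537.

\bibitem[CRZ26]{CRZ26} J. Chen, S. Ruan and H. Zhu, \emph{Quantum supersymmetric pairs and the Serre relations via iHopf algebras}, arXiv:2609.13977.

\bibitem[Ch21]{Ch21} C. Chung, \emph{Canonical bases arising from $\imath$quantum covering groups}, arXiv:2107.06322.

\bibitem[CS26]{CS26} W. Cui and Y. Shen, \emph{A Serre-type presentation for $\imath$quantum supergroups of type A}, arXiv:2609.02176.

\bibitem[DL26]{DL26} \emph{Degenerate Lusztig integral forms for basic classical Lie superalgebras}, preprint, arXiv:2612.11459.

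\bibitem[H10]{H10} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra \textbf{323} (2010), 2130--2182.

\bibitem[HY08]{HY08} I. Heckenberger and H. Yamane, \emph{A generalization of Coxeter groups, root systems, and Matsumoto's theorem}, Math. Z. \textbf{259} (2008), 255--276.

\bibitem[HY10]{HY10} I. Heckenberger and H. Yamane, \emph{Drinfel'd doubles and Shapovalov determinants}, Rev. Un. Mat. Argentina \textbf{51} (2010), 107--146.

\bibitem[Ko14]{Ko14} S. Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[KY20]{KY20} S. Kolb and M. Yakimov, \emph{Symmetric pairs for Nichols algebras of diagonal type via star products}, Adv. Math. \textbf{365} (2020), 107042.

\bibitem[Let99]{Let99} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra \textbf{220} (1999), 729--767.

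\bibitem[Lus90]{Lus90} G. Lusztig, \emph{Quantum groups at roots of 1}, Geom. Dedicata \textbf{35} (1990), 89--113.

\bibitem[Lus93]{Lus93} G. Lusztig, \emph{Introduction to quantum groups}, Progr. Math. \textbf{110}, Birkh\"auser, 1993.

\bibitem[Sh25]{Sh25} Y. Shen, \emph{Quantum supersymmetric pairs and $\imath$Schur duality of type AIII}, J. Algebra (2025); arXiv:2210.01233.

\bibitem[SW25]{SW25} Y. Shen and W. Wang, \emph{Quantum supersymmetric pairs of basic types}, Comm. Math. Phys. (2025); arXiv:2408.02874.

\bibitem[ShZ26]{ShZ26} Y. Shen and W. Zhang, \emph{Relative braid group symmetries on quantum supersymmetric pairs of type sAIII}, arXiv:2605.01696.

\bibitem[SoZ26]{SoZ26} J. Song and W. Zhang, \emph{Quantum symmetric spaces at roots of 1}, arXiv:2610.25624.

\bibitem[Ya94]{Ya94} H. Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. \textbf{30} (1994), 15--87.

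\bibitem[Ya99]{Ya99} H. Yamane, \emph{On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras}, Publ. Res. Inst. Math. Sci. \textbf{35} (1999), 321--390.

\end{thebibliography}

\end{document}
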